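\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\shift}{\mathtt{shift}}
\newcommand{\ord}{\operatorname{ord}}

\title{Undecidability of Target Discounted Sums\\ with Multiple Discount Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a discounted sum can be made equal to a given target is a question that underlies many decision problems on quantitative automata and games. With a single rational discount factor, the question is open for infinite sequences and decidable for finite ones, also under regular constraints. Accordingly, one can decide whether a deterministic discounted-sum automaton gives a prescribed value to some finite word.

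We show that this exact-value problem is undecidable for deterministic automata with multiple discount factors. It is already undecidable for the three fixed factors $5/3$, $8/7$ and $63/40$, with the factor of each transition determined by its letter. In contrast, one can check in polynomial time whether such an automaton has a value below the target, or above it. The proof uses one discounted sum to force two numbers, written in a rational base in separate parts of the word, to be a number and its square. We further show that the problem is in PSPACE when the numerators of the factors are coprime to all their denominators, and that deciding it for two factors would solve the open target discounted-sum problem on infinite sequences.

By a separate reduction, we answer a question of Boker and Hefetz: strict containment of nondeterministic automata with multiple integral discount factors is undecidable on infinite words.
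\end{abstract}

\section{Introduction}

Discounted summation gives a value to a sequence of gains and losses by scaling down each of them according to how late it occurs. It is one of the standard ways to measure a behavior in games, Markov decision processes, and quantitative automata \cite{CDH10}. Optimizing a discounted sum over the paths of a finite graph is easy. Asking whether some path has \emph{exactly} a given sum is much harder, since no approximation can confirm a positive answer.

Boker, Henzinger and Otop \cite{BHO15} isolated this question as the \emph{target discounted-sum problem}: given a rational discount factor $\lambda>1$ and a rational $t$, is $t=\sum_i a_i\lambda^{-i}$ for some sequence of weights $a_i\in\{0,1\}$? For infinite sequences, its decidability is open, and it is an obstacle to several problems on automata and games \cite{BHO15,FGR15,CFW13}. For finite sequences it is decidable, also with more weights and with a regular constraint on the sequence \cite{BHO15}. In the language of automata, this decides the \emph{exact-value problem} of deterministic discounted-sum automata on finite words.

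A single discount factor corresponds to an interest rate that never changes. Boker and Hefetz \cite{BH25} introduced automata in which every transition has its own rational factor, called NMDAs, or DMDAs when deterministic. They developed the theory of the integral case, showing that containment is undecidable in general, while for the subclass of tidy NMDAs the basic problems, exact-value included, are in PSPACE. For arbitrary rational factors they showed that one can check in polynomial time whether a DMDA has a value below a threshold, and whether it has a value above it. This leaves the case of equality, which is the finite, constrained, target discounted-sum problem with a varying rate.

Our main result is that this problem is undecidable.

\begin{thm}\label{thm:main}
Given a DMDA $\A$ with discount factors in $\{\frac53,\frac87,\frac{63}{40}\}$ and a rational $\nu$, it is undecidable whether $\A(w)=\nu$ for some finite word $w$. This holds even if the discount factor of each transition is determined by its letter.
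\end{thm}

In financial terms, consider a loan whose interest rate in each period is one of three fixed positive rates, with a finite-state rule that restricts the sequences of rates and transfers. No algorithm can tell whether the loan can be paid off exactly.

The undecidability proofs of \cite{BH23,BH25} compare runs that are discounted differently, and use the ratio between their discounts as memory. Here there is one run, one number, and one test, made at the end of the word. Moreover, since all factors exceed $1$, the amount that remains to be paid must stay in a bounded interval. All unbounded memory must therefore be kept in the arithmetic of a bounded rational number.

Our automaton reads two strings of digits, $g$ and $f$, in a base $\alpha=(5/3)^N$, and three stretches of zeros. The equation stating that the discounted sum is zero then has a different consequence at each of four primes. The primes $5$, $3$ and $2$ force the lengths of the five parts to be $2n,n,n,n,n$, for some $n$. The prime $7$, together with a size estimate, splits the equation into two:
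\[
f(\alpha)=3^{-Nn}\qquad\text{and}\qquad g(\alpha)=3^{-2Nn}.
\]
Hence $g$ represents the square of $f$. A suitable $n$ makes the low digits of $f$ spell any desired string that starts with $1$. Squaring can interleave a string with a shifted copy of itself, which lets a finite automaton verify the computation of a Turing machine.

Three factors come close to the border of decidability (Table~\ref{tbl:results}). The problem is in PSPACE whenever no prime divides both the numerator of one factor and the denominator of another, which covers a single factor and any set of integers. With two factors it is at least as hard as the open problem on infinite sequences. We do not settle either of the latter two problems.

\begin{table}[ht]
\centering
\begin{tabular}{|l||l|}
\hline
Discount factors & Exact-value of DMDAs on finite words\\
\hline\hline
One factor & Decidable \cite{BHO15}\\
\hline
Numerators coprime to all denominators & PSPACE (Proposition~\ref{prop:coprime})\\
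\hline
Two factors & Target-discounted-sum hard (Proposition~\ref{prop:two})\\
\hline
Three factors & Undecidable (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\caption{The exact-value problem, according to the allowed discount factors.}\label{tbl:results}
\end{table}

We also close the remaining case of containment for arbitrary integral NMDAs. Boker and Hefetz proved undecidability for finite words, and for infinite words with non-strict inequality, and asked about infinite words with strict inequality \cite[Table 1]{BH25}. We show that this case is undecidable as well (Theorem~\ref{thm:strict}).

Section~\ref{sec:defs} gives the definitions, and Section~\ref{sec:few} treats one and two factors. We prove Theorem~\ref{thm:main} and derive its consequences in Section~\ref{sec:three}. Section~\ref{sec:strict} handles strict containment, and Section~\ref{sec:conclusions} lists open problems.

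\subsection*{Related work}
The closest works are \cite{BHO15} and \cite{BH25}. Our decidability result is a direct adaptation of the denominator argument of the former. The latter observes that it is undecidable whether two integral DMDAs agree on some finite word, by a reduction from Post's correspondence problem. The two automata there discount the same word differently, so their difference is in general not a DMDA. For recent work on the single-factor setting, see \cite{Bok26}, which relates the universality and exact-value problems of nondeterministic automata, and \cite{BGR26}, which studies a stochastic version of the target problem.

The exact-value problem of DMDAs is a reachability problem for machines with one register and affine updates. Over the integers, such reachability is PSPACE-complete \cite{FGH13,JK20}. It is also decidable when the multipliers are the positive and negative powers of one integer \cite{CCZ20}. Affine maps can be written as $2\times2$ matrices, and Quartz, Shevchenko, De Sterck and Liu recently proved that mortality of $2\times 2$ integer matrices is undecidable \cite{QSDL26}. Mortality allows arbitrary matrices, whereas a discounted sum only composes contracting affine maps, in our case with three fixed ratios, under a regular constraint. We do not use their result.

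Several of our ingredients are known. Expansions in a rational base that are computed from the least significant digit come from Akiyama, Frougny and Sakarovitch \cite{AFS08}. Writing a computation in the digits of a number, and comparing it with its shift by a multiplication, is familiar from Diophantine encodings of machines \cite{JM84}. The new part is a way of forcing a squaring by one discounted sum (Lemma~\ref{lem:equation}).

\section{Discounted Sums with Multiple Discount Factors}\label{sec:defs}

We recall the automata of \cite{BH25}, and restate their exact-value problem in terms of regular languages. For integers $i\le j$ we write $[i..j]$ for $\{i,\ldots,j\}$. Positions in words are counted from $0$.

\begin{defi}
A \emph{step} is a pair $(a,\lambda)$ of a weight $a\in\Q$ and a discount factor $\lambda\in\Q\cap(1,\infty)$. The \emph{value} of a finite or infinite word $w=(a_0,\lambda_0)(a_1,\lambda_1)\cdots$ over a finite set of steps is
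\[
\val(w)=\sum_i \frac{a_i}{\lambda_0\lambda_1\cdots\lambda_{i-1}} .
\]
If $w$ is finite, $\rho(w)$ is the product of all its discount factors.

An \emph{NMDA} $\A$ is a finite automaton, with no acceptance condition, in which every transition carries an input letter and a step. Every state has at least one transition on every letter. The value of a run is the value of its sequence of steps, and $\A(w)$ is the infimum of the values of the runs on the input word $w$. We say that $\A$ is a \emph{DMDA} if it is deterministic, \emph{integral} if all its factors are integers, and \emph{letter-oriented} if transitions on the same letter have the same factor.
\end{defi}

Given a target $t$ and a finite word $w$ of $n$ steps, we define its \emph{remainders} by
\begin{equation}\label{eq:remainders}
x_0=t,\qquad x_{i+1}=\lambda_i(x_i-a_i).
\end{equation}
Then $x_n=\rho(w)(t-\val(w))$, so $\val(w)=t$ if and only if $x_n=0$.

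For a prime $\ell$ and $x\in\Q$, we write $\ord_\ell(x)$ for the exponent of $\ell$ in $x$, with $\ord_\ell(0)=\infty$. Congruences between rationals modulo a power of $\ell$ are taken in the ring of rationals whose denominator is coprime to $\ell$.

\paragraph{Decision problems.}
The \emph{exact-value problem} asks, given $\A$ and $\nu\in\Q$, whether $\A(w)=\nu$ for some word $w$. \emph{Strict universality} asks whether $\A(w)<\nu$ for all $w$. \emph{Strict containment} asks, given two automata, whether the first is larger than the second on every word.

Let $\Lambda$ be a set of discount factors. The \emph{constrained target problem over $\Lambda$} asks, given a regular language $L$ of finite words of steps with factors in $\Lambda$, and $t\in\Q$, whether $\val(w)=t$ for some $w\in L$.

\begin{lem}\label{lem:regular}
The constrained target problem over $\Lambda$ is interreducible with the exact-value problem, on finite words, of DMDAs with factors in $\Lambda$. The DMDAs can be taken letter-oriented.
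\end{lem}
\begin{proof}
The step sequences of the finite runs of a DMDA form a regular language, which gives one direction.

For the other, take a complete deterministic automaton for $L$, with initial state $s_0$. Let $\ell$ be a prime that divides no numerator or denominator of its factors, and no denominator of its weights or of $t$. Put $\varphi(s)=0$ for accepting states and $\varphi(s)=1/\ell$ for the others. Give a transition from $s$ to $s'$ on the letter $(a,\lambda)$ the weight $a+\varphi(s)-\varphi(s')/\lambda$ and the factor $\lambda$. The result is a letter-oriented DMDA $\A$. If $w$ leads it to the state $s$, the added terms telescope, and
\[
\A(w)-\big(t+\varphi(s_0)\big)=\big(\val(w)-t\big)-\frac{\varphi(s)}{\rho(w)} .
\]
We have $\ord_\ell(\val(w)-t)\ge0$, while the last term has order $-1$ unless $s$ is accepting. Hence $\A(w)=t+\varphi(s_0)$ if and only if $w\in L$ and $\val(w)=t$.
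\end{proof}

\begin{lem}\label{lem:split}
If every factor in $\Lambda'$ is a product of factors in a finite set $\Lambda$, then the constrained target problem over $\Lambda'$ reduces to the one over $\Lambda$.
\end{lem}
\begin{proof}
Replace every step $(a,\lambda_1\lambda_2\cdots\lambda_k)$ by $(a,\lambda_1)(0,\lambda_2)\cdots(0,\lambda_k)$. This morphism preserves values and regularity.
\end{proof}

\section{One and Two Discount Factors}\label{sec:few}

The difficulty of the exact-value problem comes from one factor cancelling the denominators created by another. We show that the problem is decidable when this cannot happen, and that two factors for which it can happen already capture the target discounted-sum problem on infinite sequences.

\begin{prop}\label{prop:coprime}
The exact-value problem on finite words is in PSPACE for DMDAs in which, writing the factors in lowest terms, every numerator is coprime to every denominator.
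\end{prop}
\begin{proof}
Scale the weights and the threshold to integers. Consider a run whose value is the threshold, and its remainders $x_i$. By \eqref{eq:remainders}, the denominator of $x_i$ divides a product of denominators of factors. Since $x_i$ is also the value of the rest of the run, its denominator divides a product of numerators of factors. So $x_i$ is an integer. Further, $|x_i|\le W\lambda/(\lambda-1)$, where $W$ is the largest absolute weight and $\lambda$ the smallest factor. The problem is thus reachability in a graph whose vertices are pairs of a state and an integer of polynomial length.
\end{proof}

In the target discounted-sum problem on infinite sequences, the cases where $\lambda\le2$ or $\lambda$ is an integer are decidable \cite{BHO15}. The next proposition covers all the others.

\begin{prop}\label{prop:two}
Let $\lambda=p/q>2$ be in lowest terms, with $q\geq2$. The question whether a given rational $t$ is \emph{not} of the form $\sum_{i\ge0}a_i\lambda^{-i}$, with $a_i\in\{0,1\}$, reduces to the constrained target problem over $\{\lambda,q\}$.
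\end{prop}
\begin{proof}
All such sums lie in $[0,H]$, where $H=\lambda/(\lambda-1)$, so assume $t\in[0,H]$. A sequence sums to $t$ if and only if all its remainders lie in $[0,H]$. To keep the next remainder in this interval, one must choose the weight $0$ from a remainder in $[0,H/\lambda]$, and the weight $1$ from a remainder in $[1,H]$. No choice is possible in the gap $J=(H/\lambda,1)$. Also, if a remainder lies in $[0,H]$ then so do all the earlier ones. Hence $t$ has no representation if and only if some word $u\in\{(0,\lambda),(1,\lambda)\}^*$ has a last remainder $x\in J$.

Let $b$ be the denominator of $t$. Then $bx\in q^{-|u|}\Z$, so $bx$ has a finite expansion $\sum_i e_iq^{-i}$, with $e_0\in[0..b-1]$ and $e_i\in[0..q-1]$ for $i\ge1$. Let $E$ be the set of words $(e_0/b,q)(e_1/b,q)\cdots(e_k/b,q)$ with such digits and with value in $J$. It is effectively regular, since the endpoints of $bJ$ are rational and have ultimately periodic expansions in base $q$. Then $t$ has no representation if and only if some word of $\{(0,\lambda),(1,\lambda)\}^*E$ has the value $t$.
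\end{proof}

\section{Three Discount Factors}\label{sec:three}

We prove Theorem~\ref{thm:main} by a reduction from the halting problem of Turing machines on the blank tape. We first express halting as a regular property of a word and its shift (Section~\ref{sec:shift}), and then as regular properties of the digits of a number and of its square (Section~\ref{sec:square}). Next, we show that the number can be taken to be a negative power of $3$ (Section~\ref{sec:powers}). Finally, we force the squaring by a discounted sum (Section~\ref{sec:reduction}) and conclude (Section~\ref{sec:undecidability}).

\subsection{Computations and shifts}\label{sec:shift}

Fix a Turing machine $\M$ with a one-way infinite tape, whose initial state is not halting. A \emph{configuration} is a finite word of tape letters, possibly padded by blanks, in which one letter is annotated by a state. For configurations of equal length, $D\vdash C$ means that $\M$ moves from $D$ to $C$ in one step. We identify the letters of configurations, together with a separator $\#$, with the integers in $[2..K]$, for a suitable $K$. Let $\Gamma=\{0\}\cup[2..K]$.

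We view a word over $\Gamma\times\Gamma$ as two tracks. Let $R$ be the set of words whose tracks are
\[
\begin{array}{ccccccccccc}
0^j&\#&C_0&\#&C_1&\#&\cdots&\#&C_s&\#\\
0^j&0&0^{|C_0|}&\#&D_1&\#&\cdots&\#&D_s&\#
\end{array}
\]
where $j\ge0$, $s\ge1$, $C_0$ is an initial configuration on a blank tape, $C_s$ is halting, and $D_i\vdash C_i$ for all $i\in[1..s]$. The relation $\vdash$ can be checked locally, so $R$ is effectively regular.

For a word $z=z_0\cdots z_{T-1}$ over $\Gamma$ and $m\ge1$, let $\shift(z,m)$ be the word of the pairs $(z_i,z_{i-m})$ for $i\in[0..T-1]$, where $z_i=0$ for $i<0$.

\begin{lem}\label{lem:shift}
If $\shift(z,m)\in R$ for some $z$ and $m$, then $\M$ halts. If $\M$ halts, then there are such $z$ and $m$ for which $|z|>m$, $|z|$ is even, and the first half of $z$ consists of zeros.
\end{lem}
\begin{proof}
If $\shift(z,m)\in R$, then after removing the leading zeros of both tracks, the second track is a prefix of the first. As $\#$ does not occur in configurations, $D_i=C_{i-1}$ for all $i\in[1..s]$. So $C_0\vdash\cdots\vdash C_s$ is a halting computation.

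Conversely, pad the configurations of a halting computation to a common length $m-1$, let $y=\#C_0\#\cdots\#C_s\#$, and take $z=0^{|y|}y$.
\end{proof}

\subsection{Shifts and squares}\label{sec:square}

Let $N\ge4$ be a power of two such that $5^N>K^2+6$, and put
\[
p=5^N,\qquad q=3^N,\qquad \alpha=p/q .
\]
We identify a word $u=u_0u_1\cdots u_k$ of integers, called its \emph{digits}, with the polynomial $u(X)=\sum_i u_iX^i$. The low digits of a word can be recovered from its value at $\alpha$, whatever its high digits are.

\begin{lem}\label{lem:digits}
Let $h,h'\in\Z[X]$ have their first $r$ coefficients in $[0..p-1]$. If $h(\alpha)\equiv h'(\alpha)\pmod{p^r}$, then their first $r$ coefficients coincide.
\end{lem}
\begin{proof}
If they first differ at an index $i<r$, then $(h(\alpha)-h'(\alpha))/\alpha^i\equiv h_i-h'_i\not\equiv0\pmod p$. So $p^{i+1}$ does not divide $h(\alpha)-h'(\alpha)$.
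\end{proof}

We use the identity $(1+X^d+Z)^2=(1+X^d)^2+2Z+2X^dZ+Z^2$. The polynomial $Z$ will hold the computation, and the two middle terms will show it beside its shift, in different positions modulo $4$. The term $Z^2$ is unwanted. It begins with a large digit in an even position, and we keep it out of the inspected part by forbidding such digits.

Let $L_1$ be the set of words $u=u_0\cdots u_k$ such that
\begin{equation}\label{eq:u}
u(X)=1+X^d+Z(X)+2X^k,\qquad Z(X)=\sum_{0\le i,\ 4i+1<k}z_iX^{4i+1},
\end{equation}
where $d=4m+2$ for some $m\ge1$, $k>d$ is even, and all $z_i\in\Gamma$.

Let $L_2$ be the set of words that start with the digit $1$ and are obtained from a word in $R$ by replacing every letter $(x,y)$ with four digits
\[
c,\ \ 2x,\ \ c',\ \ 2y,
\]
where $c,c'\in\{0,1,2\}$ may vary from letter to letter. Both languages are effectively regular.

\begin{lem}\label{lem:square}
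\leavevmode
\begin{enumerate}
\item Let $f$ and $g$ be words of integers with prefixes in $L_1$ and $L_2$, respectively. If $g(\alpha)=f(\alpha)^2$, then $\M$ halts.
\item If $\M$ halts, then there are $u\in L_1$ and $v\in L_2$ with $|v|<|u|$ and $v(X)\equiv u(X)^2\pmod{X^{|v|}}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $u$ as in \eqref{eq:u}, let
\[
P(X)=(1+X^d)^2+2Z(X)+2X^dZ(X).
\]
The coefficients of $P$ in even positions are in $\{0,1,2\}$, and its constant coefficient is $1$. For $4i+3<k$, its coefficients in positions $4i+1$ and $4i+3$ are $2z_i$ and $2z_{i-m}$. All its coefficients are in $[0..2K]$.

(1) Let $u\in L_1$ and $v\in L_2$ be the given prefixes. Let $e$ be the least exponent that occurs in $Z$, with $e=\infty$ if $Z=0$, and let $r=\min(k,2e)$. Notice that $r$ is even. Since $f(X)\equiv u(X)\pmod{X^{k+1}}$, we have
\[
f(X)^2\equiv P(X)+Z(X)^2+4X^k\equiv P(X)+cX^r\pmod{X^{r+1}},
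\]
where $c$ is $u_e^2$, $4$, or $u_e^2+4$, according to whether $2e<k$, $2e>k$, or $2e=k$. In all cases $4\le c\le K^2+4$. Thus, the first $r+1$ coefficients of $f(X)^2$ are in $[0..K^2+6]\subseteq[0..p-1]$, and the coefficient in position $r$ is at least $4$.

By Lemma~\ref{lem:digits}, $g(X)$ and $f(X)^2$ agree on their first $\min(|v|,r+1)$ coefficients. The digits of $v$ in even positions are at most $2$, so $|v|\le r$. Hence $v$ consists of the first $|v|$ coefficients of $P$. Writing $|v|=4T$, the definition of $L_2$ gives $\shift(z_0\cdots z_{T-1},m)\in R$, and $\M$ halts by Lemma~\ref{lem:shift}.

(2) Take $z$ and $m$ from the second part of Lemma~\ref{lem:shift}, let $T=|z|$, and define $u$ by \eqref{eq:u} with $k=4T$. As $T>m$, we have $k>d$, so $u\in L_1$. The first half of $z$ is zero, so $X^{2T}$ divides $Z$, and $u(X)^2\equiv P(X)\pmod{X^k}$. The first $k$ coefficients of $P$ form a word $v\in L_2$.
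\end{proof}

\subsection{Expansions of negative powers of three}\label{sec:powers}

We show that the number to be squared can be taken of the form $q^{-n}$. We also record two congruences on its digits, which the automaton will check.

\begin{lem}\label{lem:expansion}
For every $n\ge1$ there is a word $h=h_0\cdots h_n$ of integers such that $h(\alpha)=q^{-n}$, the digits $h_0,\ldots,h_{n-1}$ are in $[0..p-1]$, and $|h_n|\le p$. Moreover, $h_n\equiv1\pmod3$, and the sum of the digits is odd.
\end{lem}
\begin{proof}
We define numbers $y_i\in q^{i-n}\Z$ with $|y_i|\le p$, starting with $y_0=q^{-n}$. For $i<n$, choose $h_i\in[0..p-1]$ such that $p$ divides the integer $q^{n-i}(y_i-h_i)$, and let $y_{i+1}=(y_i-h_i)/\alpha$. Then $y_{i+1}\in q^{i+1-n}\Z$, and $|y_{i+1}|\le2p/\alpha\le p$. Finally, let $h_n=y_n\in\Z$. By construction $h(\alpha)=q^{-n}$, that is,
\[
\sum_{i=0}^n h_i\,p^iq^{n-i}=1 .
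\]
Reducing this equation modulo $3$, where $p\equiv1$ and $q\equiv0$, and modulo $2$, where $p\equiv q\equiv1$, gives the two congruences.
\end{proof}

Define two regular languages over the digits $[-p..p]$:
\begin{itemize}
\item $\widehat L_1$ consists of the words that have a prefix in $L_1$ and whose last digit is $1$ modulo $3$.
\item $\widehat L_2$ consists of the words that have a prefix in $L_2$, whose last digit is $1$ modulo $3$, and whose sum of digits is odd.
\end{itemize}

\begin{lem}\label{lem:powers}
$\M$ halts if and only if there are $n\geq1$ and words $f=f_0\cdots f_n\in\widehat L_1$ and $g=g_0\cdots g_{2n}\in\widehat L_2$ such that $f(\alpha)=q^{-n}$ and $g(\alpha)=q^{-2n}$.
\end{lem}
\begin{proof}
If there are such words, then $\M$ halts by Lemma~\ref{lem:square}(1).

Assume that $\M$ halts, and take $u$ and $v$ from Lemma~\ref{lem:square}(2). The order of $3$ is $4$ modulo $5$, and $20$ modulo $25$. Since $N\ge4$ is a power of two, $q\equiv1\pmod5$ and $q\not\equiv1\pmod{25}$. By the binomial theorem and induction, $\ord_5(q^{5^i}-1)=i+1$ for all $i\ge0$. So $q$ has order $5^{j-1}$ modulo $5^j$, and its powers cover all the residues modulo $5^j$ that are $1$ modulo $5$.

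As $u_0=1$, we have $u(\alpha)\equiv1\pmod5$. There is therefore $n\ge|u|$ such that
\[
q^{-n}\equiv u(\alpha)\pmod{p^{|u|}},\qquad\text{and hence}\qquad q^{-2n}\equiv v(\alpha)\pmod{p^{|v|}} .
\]
Let $f$ and $g$ be the words given by Lemma~\ref{lem:expansion} for $n$ and $2n$. By Lemma~\ref{lem:digits}, $f$ starts with $u$ and $g$ starts with $v$. So $f\in\widehat L_1$ and $g\in\widehat L_2$.
\end{proof}

\subsection{The reduction}\label{sec:reduction}

It remains to express the two equations of Lemma~\ref{lem:powers}, and the relation between the lengths of $f$ and $g$, by a single discounted sum. We use the factors
\[
\alpha=\Big(\frac53\Big)^N,\qquad \beta=\Big(\frac{63}{40}\Big)^N,\qquad \eta=\Big(\frac87\Big)^N,\qquad\text{and}\qquad q=3^N=\alpha\beta\eta .
\]
Let $L_\M$ consist of the concatenations of the following five parts, in this order:
\[
\begin{array}{ll}
1.&(g_{n_1},\alpha)\,(g_{n_1-1},\alpha)\cdots(g_1,\alpha)\\[2pt]
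2.&(g_0,\beta)\,(0,\beta)^{n_2-1}\\[2pt]
3.&(f_{n_3},\alpha)\,(f_{n_3-1},\alpha)\cdots(f_1,\alpha)\\[2pt]
4.&(f_0,q)\,(0,q)^{n_4-1}\\[2pt]
5.&(-1,\eta)\,(0,\eta)^{n_5-1},
\end{array}
\]
followed by one last step $(-1,\eta)$. Here $g=g_0\cdots g_{n_1}\in\widehat L_2$, $f=f_0\cdots f_{n_3}\in\widehat L_1$, and $n_2,n_4,n_5\ge1$. No relation between the five lengths is imposed. Regular languages are closed under reversal and concatenation, so $L_\M$ is effectively regular.

\begin{lem}\label{lem:equation}
A word $w\in L_\M$, written as above, has the value $0$ if and only if there is $n$ such that
\[
n_1=2n,\qquad n_2=n_3=n_4=n_5=n,\qquad f(\alpha)=q^{-n},\qquad g(\alpha)=q^{-2n}.
\]
\end{lem}
\begin{proof}
By the definition of the value,
\begin{equation}\label{eq:value}
\alpha^{n_1}\val(w)=g(\alpha)+\beta^{-n_2}\alpha^{-n_3}\Big(f(\alpha)-q^{-n_4}-q^{-n_4}\eta^{-n_5}\Big).
\end{equation}
If $n_1=2n$ and $n_2=n_3=n_4=n$, then since $\alpha\beta=q/\eta$, this becomes
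\begin{equation}\label{eq:split}
p^{2n}\,\val(w)=G+\eta^nF-\eta^{\,n-n_5},
\end{equation}
where $G$ and $F$ are the integers
\[
G=q^{2n}g(\alpha)=\sum_{i=0}^{2n}g_i\,p^iq^{2n-i},\qquad
F=q^nf(\alpha)-1=\sum_{i=0}^{n}f_i\,p^iq^{n-i}-1 .
\]
Under the conditions of the lemma we have $G=1$, $F=0$ and $n_5=n$, so $\val(w)=0$.

For the other direction, assume that $\val(w)=0$. Expand the right-hand side of \eqref{eq:value} into terms $c\cdot x$, one for each digit and one for each of the two weights $-1$, where $c$ is this digit or weight and $x$ is a product of powers of $\alpha,\beta,\eta,q$. For $\ell\in\{3,5\}$, call $\ord_\ell(x)/N$ the \emph{$\ell$-level} of the term. The levels are as follows.
\[
\begin{array}{|c||c|c|}
\hline
\text{Coefficient}&5\text{-level}&3\text{-level}\\
\hline\hline
g_i\quad(0\le i\le n_1)&i&-i\\
\hline
f_i\quad(0\le i\le n_3)&n_2-n_3+i&n_3-2n_2-i\\
\hline
-1\quad(\text{twice})&n_2-n_3&n_3-2n_2-n_4\\
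\hline
\end{array}
\]
Every $x$ is the $N$th power of a rational, and $\ell-1$ divides $N$, so $x/\ell^{\ord_\ell(x)}\equiv1\pmod\ell$. Dividing the equation by the lowest power of $\ell$ among the $x$'s, and reducing it modulo $\ell$, we get:
\begin{equation}\label{eq:lowest}
\text{the coefficients of the terms of lowest $\ell$-level sum to $0$ modulo $\ell$.}
\end{equation}

\smallskip\noindent\emph{The prime $5$.}
Among the terms of $g$, the lowest level is $0$, and it has the single coefficient $g_0=1$. Among the other terms, the lowest level is $n_2-n_3$, and its coefficients sum to $f_0-2=-1$. Neither sum is $0$ modulo $5$, so by \eqref{eq:lowest} the two levels are equal. Let $n=n_2=n_3$.

\smallskip\noindent\emph{The prime $3$.}
Only three groups of terms can have the lowest level: the term of $g_{n_1}$, at level $-n_1$; the term of $f_{n}$, at level $-2n$; and the pair of terms with coefficient $-1$, at level $-n-n_4$. The coefficients of each group sum to $1$ modulo $3$. By \eqref{eq:lowest}, all three groups must have the lowest level. Hence $n_1=2n$ and $n_4=n$, and \eqref{eq:split} gives
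\[
G+\eta^nF=\eta^{\,n-n_5}.
\]

\smallskip\noindent\emph{The prime $2$.}
The numbers $p$ and $q$ are odd, and so is the sum of the digits of $g$. Thus $G$ is odd. Since $\ord_2(\eta^nF)>0$, we get $\ord_2(\eta^{\,n-n_5})=0$. Hence $n_5=n$, and
\[
8^{Nn}F=7^{Nn}(1-G).
\]

\smallskip\noindent\emph{The prime $7$.}
By the last equation, $7^{Nn}$ divides $F$. On the other hand, the digits are at most $p$ in absolute value and $\alpha\ge2$, so
\[
|F|\le1+p\cdot p^n\sum_{j\ge0}\alpha^{-j}\le3\cdot5^{N(n+1)} .
\]
The word $f$ has a prefix in $L_1$, so $n\ge8$, and $7^n>2\cdot5^{n+1}$. As $2^N>3$, it follows that $|F|<7^{Nn}$. Hence $F=0$, and therefore $G=1$. That is, $f(\alpha)=q^{-n}$ and $g(\alpha)=q^{-2n}$.
\end{proof}

\subsection{Undecidability of the exact-value problem}\label{sec:undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:powers} and~\ref{lem:equation}, $\M$ halts if and only if some word of the effectively regular language $L_\M$ has the value $0$. All its factors are products of $\frac53$, $\frac87$ and $\frac{63}{40}$. Lemma~\ref{lem:split} turns it into an instance of the constrained target problem over these three factors, and Lemma~\ref{lem:regular} turns that instance into a letter-oriented DMDA and a threshold.
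\end{proof}

Since one can enumerate the finite words, the problem is complete for the recursively enumerable sets. The result carries over to several related problems.

\begin{cor}\label{cor:problems}
The following problems are undecidable for the factors $\frac53$, $\frac87$ and $\frac{63}{40}$.
\begin{enumerate}
\item Strict universality, on finite words, of letter-oriented NMDAs that are a union of two DMDAs.
\item Whether a given $\omega$-regular language of steps contains a word of value $0$.
\item Whether a finite-state machine with one rational register, no tests, and updates of the form $x:=\lambda(x-a)$ can go from its initial state with $x=0$ to an accepting state with $x=0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $\A$ and $\nu$ be as constructed above. The empty word is not in $L_\M$, so the threshold given by Lemma~\ref{lem:regular} is positive. By negating the weights of $\A$, and adding $2\nu$ on the transitions from a fresh copy of its initial state, we get a DMDA with the value $2\nu-\A(w)$ on every nonempty word $w$. Its union with $\A$ has the value $\nu-|\A(w)-\nu|$ on nonempty words, and $0$ on the empty word. It is below $\nu$ on all words if and only if $\A$ never has the value $\nu$.

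(2) Append $(0,\frac53)^\omega$ to the words of the language.

(3) The register holds the remainders \eqref{eq:remainders}.
\end{proof}

The undecidability does not depend on the discounting being strong.

\begin{cor}
For every $\varepsilon>0$ there are three rational factors in $(1,1+\varepsilon)$ for which the exact-value problem of DMDAs on finite words is undecidable.
\end{cor}
\begin{proof}
The factors $\frac53$, $\frac87$ and $\frac{63}{40}$ are multiplicatively independent, as their orders at $2$, $3$ and $5$ show. Dividing one factor by a smaller one keeps the three factors independent and larger than $1$, and by Lemmas~\ref{lem:regular} and~\ref{lem:split} it keeps the problem undecidable. Euclid's algorithm, run on the logarithms of two factors, brings both below $1+\varepsilon$. Repeatedly dividing the third factor by one of them does the same for the third.
\end{proof}

\section{Strict Containment of Integral NMDAs}\label{sec:strict}

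We turn to integral automata on infinite words. The reduction of \cite{BH25} detects an incorrect computation when the halting letter is read. It therefore does not distinguish between words in which this letter never appears. For strict containment we need the opposite behavior: the two automata should tie on one correct infinite computation, and every other word, including one that stalls forever within a step, should separate them.

We use the following theorem of Conway \cite{Con72}. Consider positive rationals $c_0,\ldots,c_{M-1}$ such that $\tau(n)=c_{n\bmod M}\cdot n$ is an integer for every integer $n\ge1$. Given these numbers and an integer $n_0\ge2$, it is undecidable whether the sequence $n_{i+1}=\tau(n_i)$ reaches $1$. Notice that every $Mc_r$ is an integer, being of the form $\tau(n+M)-\tau(n)$.

We encode the sequence by the word $a^{n_0}b^{n_0}\#\,a^{n_1}b^{n_1}\#\cdots$. The deterministic automaton takes a negative weight at each $\#$. A run of the nondeterministic automaton bounds $n_{i+1}$ from below by taking this weight late. It bounds $n_{i+1}$ from above by taking the weight early, in the middle of the block, and then predicting the next one.

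\begin{thm}\label{thm:strict}
Given an integral NMDA $\N$ and a one-state integral DMDA $\D$, it is undecidable whether $\N(w)<\D(w)$ for all infinite words $w$.
\end{thm}
\begin{proof}
Let $S\ge2$ be a multiple of $M$ that exceeds all the numbers $Mc_r$. All discount factors will be powers of $4$. We say that a transition \emph{advances by $k$} if its factor is $4^k$, and that a run \emph{pays at $P$} if one of its transitions contributes $-4^{-P}$ to its value.

The alphabet is $\{a,b,\#\}$. The automaton $\D$ advances by $S$ on every letter, with weight $-1$ on $\#$ and $0$ otherwise. On a word $w$, let it pay at $P_1<P_2<\cdots$, where $P_j=\infty$ if there is no $j$th payment. Then
\[
4^{-P_j}\le\sum_{i\ge j}4^{-P_i}\le\tfrac43\cdot4^{-P_j}.
\]
This gives the following observation.
\begin{itemize}
\item[$(*)$] A run whose only contributions are payments at $P_1,\ldots,P_{j-1}$ and one more payment, at an integer $P$, has a value below $\D(w)$ if and only if $P<P_j$.
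\end{itemize}

The automaton $\N$ copies the steps of $\D$, and may once leave the copy for one of the checks below. Within a check, all weights that are not mentioned are $0$. When a check ends, or meets an unexpected letter, it moves to a sink with zero weights. Unspecified advances are by $1$. The last three checks start at the beginning of a \emph{block}, namely at the beginning of the word or after a $\#$, and we measure their payments relative to the total advance at that point.

\smallskip\noindent\emph{Format check.}
Upon a letter after which the input is no longer a prefix of a word in $a^{n_0}b^{n_0}\#(aa^+b^+\#)^\omega$, take the weight $-2$. As $2>\frac43$, this run has a value below $\D(w)$.

\smallskip\noindent\emph{Balance check.}
Choose a sign. Advance by $S\pm1$ on each $a$ and by $S\mp1$ on each $b$, and take the weight $-1$ on the $\#$. On a block $a^xb^y\#$, this pays at $S(x+y)\pm(x-y)$, while $\D$ pays at $S(x+y)$. By $(*)$, one of the two runs is below $\D(w)$ if and only if $x\ne y$.

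\smallskip
The next two checks compute the residue $r$, modulo $M$, of the number of $a$'s in their first block. We only need their effect when this block is $a^nb^n\#$.

\smallskip\noindent\emph{Lower-bound check.}
Advance by $S$ on each $a$, by $S-Mc_r$ on each $b$, and by $1$ on the $\#$. In the next block, advance by $M$ on each $a$, and take the weight $-4$ on the first $b$. If the next block starts with $a^xb$, this pays at $2Sn+M(x-\tau(n))$, while the first payment of $\D$ is at $2Sn$. By $(*)$, the run is below $\D(w)$ if and only if $x<\tau(n)$.

\smallskip\noindent\emph{Upper-bound check.}
Advance by $2S$ on each $a$ and by $2Sc_r$ on each $b$. Take the weight $-1$ on the first $b$, and the weight $-4^{-S}$ on the $\#$. This pays at $2Sn$, as $\D$ does, and then at $S(2n+1)+2S\tau(n)$. By $(*)$, the run is below $\D(w)$ unless another $\#$ follows after at most $2\tau(n)$ other letters.

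\smallskip
Suppose that $\N(w)\ge\D(w)$, so no run is below $\D(w)$. By the format check, $w$ starts with $a^{n_0}b^{n_0}\#$. Consider a block $a^{n}b^{n}\#$ of $w$. By the upper-bound and format checks, it is followed by a block $a^xb^y\#$ with $x\ge2$, $y\ge1$ and $x+y\le2\tau(n)$. By the other two checks, $x=y\ge\tau(n)$. Hence $x=y=\tau(n)\ge2$. By induction, the sequence $(n_i)$ never reaches $1$.

Conversely, suppose that the sequence never reaches $1$, and let $w$ be its encoding. The format check never applies, and every other check pays exactly at the next one or two positions at which $\D$ pays. So every run of $\N$ makes only an initial segment of the payments of $\D$, and $\N(w)\ge\D(w)$.

Thus, $\N(w)<\D(w)$ for all infinite words $w$ if and only if the sequence reaches $1$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

With one discount factor, the finite target discounted-sum problem is decidable, also under regular constraints. We have shown that the constrained problem is undecidable with three fixed factors. In particular, the exact-value algorithm for tidy NMDAs \cite{BH25} cannot be extended to rational factors, even for deterministic letter-oriented automata. For arbitrary integral NMDAs, containment is now known to be undecidable in all four combinations of finite or infinite words and strict or non-strict inequality.

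The case of two factors remains open. An algorithm for it would decide the original target discounted-sum problem, by Proposition~\ref{prop:two}, while our undecidability proof needs the third factor to split one equation into two.

Our proof also relies on the states of the automaton, and on the word being finite. It does not apply to one-state automata, which give a special case of affine reachability over $\Q$ as defined in \cite{JK20}. Nor does it apply to DMDAs on infinite words with no acceptance condition, since a run could then go on reading digits forever. Both problems are natural next steps.

\end{document}
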